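\documentclass[]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb}

\title{Sharp Limits on the Work and Efficiency that Attractive Intermolecular Forces Can Add to a Stirling Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it
Attractive intermolecular forces have been proposed as a way to lift a Stirling engine above the Carnot efficiency. That proposal rests on an inconsistent pairing of pressure and internal energy, but attraction does improve on the ideal gas, and the largest possible improvement is determined here. For a classical attractive fluid, the maximum work and maximum efficiency are derived in closed form for every binding energy, compression ratio, pair of temperatures, and regenerator effectiveness. Attraction can multiply the work by at most $1/\eta_C$, where $\eta_C$ is the Carnot efficiency, and can reduce the loss from imperfect regeneration by at most the same factor. One explicit many-body interaction attains both limits in the macroscopic limit. Central pair forces are proved to approach them when the binding is strong, and to fall short when it is weak. For a previously studied argon cycle, a reported efficiency of 0.43 is corrected to 0.396. Without a regenerator, the best attractive fluid in that cycle reaches 0.370, against 0.333 for the ideal gas, with 2.5 times the work.
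}
\end{abstract}

\section{Introduction}

Marko \cite{Marko,Marko18,Marko22} has argued that Van der Waals forces, being more influential in a cold fluid than in a hot one, help the compression stroke of an engine more than they hinder the expansion. With $W$ (J) the net work and $Q_H$ (J) the heat drawn from the source, the efficiency and its Carnot value are
\begin{equation}
\eta=\frac{W}{Q_H},\qquad \eta_C=\frac{\Delta T}{T_H},\qquad \Delta T=T_H-T_L,
\end{equation}
where $T_H$ (K) and $T_L$ (K) are the source and sink temperatures. The main result of \cite{Marko} is an argon Stirling cycle with $\eta=0.43$ and $\eta_C=0.4$. That result is incorrect, and Section \ref{sec:analysis} locates the error. The mechanism is real, however, and the question of how much it can deliver remains.

Gains from non-ideal media have been found in particular models, including near-critical Stirling engines \cite{Invernizzi} and an Ising engine \cite{Forao}. Three general studies are closest to the present one. Lilani and Visser \cite{Lilani} showed that a regenerated Stirling cycle reaches $\eta_C$ if the heat capacity is independent of volume. Behrendt and Deffner \cite{Behrendt} asked which working medium is best, and answered for perfect regeneration and power-law free energies. Altintas \cite{Altintas} expressed the Carnot deficit of the unregenerated cycle through relative entropies, and traced other super-Carnot claims to the treatment of the regenerator.

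Here the optimization runs over all attractive potentials. Consider $N$ molecules with binding energy at most $b$ (J) each, a compression ratio $r>1$, and a regenerator of effectiveness $0\le\epsilon\le1$. Let $C_Vk_B$ (J/K) be the kinetic heat capacity of a molecule, so that $C_V=1.5$ for a monatomic fluid. It is proved that the largest possible work and efficiency are
\begin{align}
W_*&=\eta_C N\left[k_BT_H\ln r+\min(b,b_*)\right],\qquad b_*=\frac{k_BT_HT_L}{\Delta T}\ln r,\label{eq:Wstar}\\
\eta_*&=\frac{\eta_C}{1+\dfrac{(1-\epsilon)\,C_Vk_B\Delta T}{k_BT_H\ln r+\min(b,b_*)}}.\label{eq:etastar}
\end{align}
At $b=0$ these are the textbook ideal-gas values. For $b\ge b_*$ the work is $1/\eta_C$ times larger, and the loss changes as
\begin{equation}
\frac{\eta_C}{\eta}-1:\qquad (1-\epsilon)\frac{C_V\,\eta_C}{\ln r}\ \longrightarrow\ (1-\epsilon)\frac{C_V\,\eta_C^2}{\ln r}.
\end{equation}
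This optimum, and its attainment by attractive forces, appear not to have been determined before.

Section \ref{sec:derivation} derives the work and heat of the cycle. Section \ref{sec:impacts} proves the limits, and Section \ref{sec:design} constructs fluids that reach them. Section \ref{sec:analysis} treats argon. The longest proof is in the Appendix. All results are analytical.

\section{Derivation of the Stirling Cycle of a Non-Ideal Fluid}
\label{sec:derivation}

\subsection{The working fluid}

As in \cite{Marko}, the molecules occupy a sphere of volume $V$ (m$^3$), here centered at the origin. They are classical, with a potential energy $\Phi(x_1,\dots,x_N)$ (J) that does not depend on $T$ or $V$. The fluid is called \emph{attractive with strength $b$} if
\begin{equation}
-Nb\le\Phi\le0,\qquad \Phi(sx_1,\dots,sx_N)\le\Phi(x_1,\dots,x_N)\quad(0<s\le1).
\label{eq:attr}
\end{equation}
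The second condition says that drawing the molecules together never raises their energy. Many-body forces are allowed. A central pair potential $\varphi$ qualifies if it is nondecreasing in distance and $-2b/(N-1)\le\varphi\le0$.

With $\beta=1/k_BT$, the configuration integral and internal energy are
\begin{equation}
z(\beta,V)=\int_{V^N}e^{-\beta\Phi}\,dx,\qquad U(T,V)=C_VNk_BT+\langle\Phi\rangle .
\end{equation}
Since $\partial\langle\Phi\rangle/\partial T=\mathrm{Var}(\Phi)/k_BT^2\ge0$, the heat capacity $\partial U/\partial T$ is at least $C_VNk_B$.

\subsection{Work}

The cycle runs quasi-statically between the volumes $V_1$ and $V_2=rV_1$:
\begin{itemize}
\item Stage 12: compression from $V_2$ to $V_1$ at $T_L$.
\item Stage 23: heating at $V_1$.
\item Stage 34: expansion at $T_H$.
\item Stage 41: cooling at $V_2$.
\end{itemize}
The work $w$ (J) and the energy change $D$ (J) of an isothermal expansion are
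\begin{equation}
w(T)=k_BT\ln\frac{z(\beta,V_2)}{z(\beta,V_1)},\qquad D(T)=U(T,V_2)-U(T,V_1).
\end{equation}
Write $W_H=w(T_H)$ and $W_L=w(T_L)$, so that $W=W_H-W_L$. Differentiation gives the Gibbs--Helmholtz relation $d(\beta w)/d\beta=-D$. Let $\bar D$ be the average of $D$ with respect to $\beta$ over $[\beta_H,\beta_L]$. Then $\beta_HW_H-\beta_LW_L=(\beta_L-\beta_H)\bar D$, and division by $\beta_L$ gives
\begin{equation}
W=\eta_C\,(W_H+\bar D).
\label{eq:W}
\end{equation}

\subsection{Heat input}

A passive regenerator returns heat from Stage 41 to Stage 23, and cannot raise the temperature of that heat. Its capacity follows from the pinch argument of heat-exchanger design \cite{Linnhoff}. Let $C_1$ and $C_2$ (J/K) be the heat capacities at $V_1$ and $V_2$. For any $T'\in[T_L,T_H]$, each unit of returned heat is either received below $T'$ or was released above $T'$. The returned heat is therefore at most
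\begin{align}
Q_R&=\min_{T'}\left[\int_{T_L}^{T'}C_1\,dT+\int_{T'}^{T_H}C_2\,dT\right]\nonumber\\
&=U(T_H,V_2)-U(T_L,V_1)-D_{\max},
\label{eq:QR}
\end{align}
where $D_{\max}$ is the maximum of $D$ on $[T_L,T_H]$.

This amount can be reached by matching, in order of temperature, the hottest $Q_R$ of the supply to the coldest $Q_R$ of the demand. The heat received above $T'$ is then $\max(0,Q_R-\int_{T_L}^{T'}C_1dT)$. This never exceeds the heat donated above $T'$, which is $\min(Q_R,\int_{T'}^{T_H}C_2dT)$.

A regenerator of effectiveness $\epsilon$ returns $\epsilon Q_R$, and the source supplies the rest of the heat for Stages 23 and 34. By the first law,
\begin{align}
Q_H&=W_H+U(T_H,V_2)-U(T_L,V_1)-\epsilon Q_R\label{eq:QH1}\\
&=W_H+D_{\max}+(1-\epsilon)Q_R .\label{eq:QH2}
\end{align}
For a cycle with $W>0$, as is assumed whenever an efficiency is quoted,
\begin{equation}
\eta=\eta_C\,\frac{W_H+\bar D}{W_H+D_{\max}+(1-\epsilon)Q_R}.
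\label{eq:eta}
\end{equation}
Thus $\eta\le\eta_C$, with equality exactly when $\epsilon=1$ and $D$ is constant on $[T_L,T_H]$. This agrees with the condition of \cite{Lilani}, since $dD/dT=C_2-C_1$.

Equation \ref{eq:attr} has not yet been used. The derivation is also unchanged if $\Phi$ depends on molecular orientations, whose averaging produces the temperature-dependent Keesom force.

\section{Impacts of the Attractive Forces on Work and Efficiency}
\label{sec:impacts}

\subsection{The upper limits}

Define the heat $Q_K=(1-\epsilon)C_VNk_B\Delta T$ (J), which is the part of the kinetic heating that the regenerator fails to supply.

\medskip\noindent\textbf{Result 1.} \emph{Every attractive fluid of strength $b$, for every $N$, satisfies}
\begin{equation}
W\le W_*,\qquad Q_H\ge W/\eta_C+Q_K,\qquad \eta\le\eta_* .
\end{equation}

The large sphere contains the small one, so $z(\beta,V_2)\ge z(\beta,V_1)$. The substitution $x\mapsto r^{-1/3}x$ and equation \ref{eq:attr} give $z(\beta,V_1)\ge r^{-N}z(\beta,V_2)$. Hence
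\begin{equation}
0\le w(T)\le Nk_BT\ln r .
\end{equation}
Equation \ref{eq:attr} also gives $D\le Nb$, so equation \ref{eq:W} yields $W\le\eta_CN(k_BT_H\ln r+b)$. Separately, $W_L\ge0$ yields
\begin{equation}
W\le Nk_BT_H\ln r=\eta_CN(k_BT_H\ln r+b_*).
\end{equation}
Together these prove $W\le W_*$.

Both heat capacities are at least $C_VNk_B$, so $Q_R\ge C_VNk_B\Delta T$. Equations \ref{eq:W} and \ref{eq:QH2}, with $D_{\max}\ge\bar D$, now give $Q_H\ge W/\eta_C+Q_K$. Therefore $\eta\le\eta_C/(1+\eta_CQ_K/W)$. This expression is nondecreasing in $W$ and equals $\eta_*$ at $W_*$, which completes the proof.

The limits for $b\ge b_*$ used equation \ref{eq:attr} only through $W_H\le Nk_BT_H\ln r$. They therefore also apply to molecules with repulsive cores, whenever the hot expansion delivers no more work than that of an ideal gas.

The constructions below need an estimate in the opposite direction. Inserting equation \ref{eq:attr} and the lower bound on $Q_R$ into equation \ref{eq:QH1} gives
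\begin{equation}
Q_H\le W_H+Nb+Q_K .
\label{eq:QHup}
\end{equation}

\subsection{Perfect regeneration}

\noindent\textbf{Result 2.} \emph{Let $N\ge2$, and let $R_i$ (m) be the radius of the sphere $V_i$. Any bounded, nondecreasing pair potential $\varphi$ that is not constant on $(0,2R_2)$ gives $\eta<\eta_C$, even when $\epsilon=1$.}

\medskip
Suppose that $\eta=\eta_C$. By equation \ref{eq:eta}, $D$ is constant on an interval. Because $\Phi$ is bounded, $D$ is analytic in $\beta$, and so it is constant for all $\beta\ge0$. As $\beta\to\infty$, the mean of $\Phi$ in either sphere tends to $\binom N2\varphi(0^+)$, so the constant is zero. At $\beta=0$,
\begin{equation}
0=D=\binom N2\,\mathbb E\left[\varphi(r^{1/3}s)-\varphi(s)\right],
\end{equation}
where $s$ is the distance between two independent uniform points of $V_1$. The bracket is nonnegative, and $s$ has a positive density on $(0,2R_1)$. Hence $\varphi$ is constant on $(s,r^{1/3}s)$ for almost every such $s$. These intervals cover $(0,2R_2)$, so $\varphi$ is constant there, a contradiction.

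With a perfect regenerator, pair attraction thus strictly lowers the efficiency. It can raise the efficiency only by adding work against which the fixed loss $Q_K$ is spread.

\section{Design of the Working Fluid}
\label{sec:design}

\subsection{An optimal interaction}

\noindent\textbf{Result 3.} \emph{For all $T_L$, $T_H$, $r$, $\epsilon$ and $b$, there are attractive fluids of strength $b$, invariant under translations and rotations, for which $W/W_*\to1$ and $\eta\to\eta_*$ as $N\to\infty$.}

\medskip
The design uses a two-level spectrum with exponentially different weights, a device known from other collective engines \cite{Allahverdyan,Liang}. The task here is to realize it by attraction in a vessel, with the right transition temperatures. The fluid should remain bound while it is heated at $V_1$, and remain free while it is cooled at $V_2$.

It suffices to treat $b\le b_*$. Define a radius $\delta$ (m) and a volume $\omega$ (m$^3$) by $\omega=\frac43\pi\delta^3=V_1e^{-\beta_Hb}$, and set
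\begin{equation}
\Phi=\begin{cases}-Nb&\text{if some ball of radius $\delta$ contains all the molecules,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This satisfies equation \ref{eq:attr}.

Let $\Omega$ be the volume of the bound configurations in either sphere. The central ball gives $\Omega\ge\omega^N$. For an upper bound, the center of the enclosing ball may be taken inside the vessel, and the vessel is covered by at most $(1+2NR_2/\delta)^3$ balls of radius $\delta/N$. Hence
\begin{equation}
\omega^N\le\Omega\le(1+2NR_2/\delta)^3\,(1+1/N)^{3N}\,\omega^N .
\end{equation}
The ratio $R_2/\delta$ is independent of $N$, so the prefactor grows only polynomially. Since $z=(V^N-\Omega)+e^{\beta Nb}\Omega$, it follows that
\begin{equation}
\frac1N\ln\frac{z(\beta,V)}{V_1^N}=\max\left\{\ln\frac V{V_1},\ (\beta-\beta_H)b\right\}+O\!\left(\frac{\ln N}N\right).
\end{equation}

The condition $b\le b_*$ is the same as $(\beta_L-\beta_H)b\le\ln r$. Throughout the temperature range, the maximum is therefore given by the second entry at $V_1$ and by the first at $V_2$. Thus
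\begin{equation}
W_H/N\to k_BT_H\ln r,\qquad W_L/N\to k_BT_L\ln r-\eta_Cb,
\end{equation}
and $W/W_*\to1$. Equation \ref{eq:QHup} gives $Q_H\le W_*/\eta_C+Q_K$. Hence $\liminf\eta\ge\eta_*$, and Result 1 gives $\eta\to\eta_*$.

At $b=b_*$ the cold compression costs no work per molecule, while the hot expansion delivers the full ideal-gas work. This is the mechanism proposed in \cite{Marko}, carried to its limit.

\subsection{Pair forces}

Strong pair forces can do essentially as well.

\medskip\noindent\textbf{Result 4.} \emph{Fix $T_L$, $T_H$ and $\zeta>0$. There is a $b_0$ such that, whenever $b_0\le b\le b_*$ and $N$ is sufficiently large, some continuous, attractive, central pair potential of strength $b$ gives}
\begin{equation}
W\ge(1-\zeta)W_*,\qquad Q_H\le W/\eta_C+Q_K+\zeta Nk_B\Delta T .
\end{equation}

The proof is in the Appendix. For $\epsilon<1$, the loss $\eta_C/\eta-1$ is then within a factor $1+O(\zeta)$ of its minimum. The requirement $b_*\ge b_0$ means that the compression ratio is large. Some condition of strength is unavoidable, as the next result shows.

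\medskip\noindent\textbf{Result 5.} \emph{Every pair potential with $-2b/(N-1)\le\varphi\le0$ gives}
\begin{equation}
W\le\eta_CN\left[k_BT_H\ln r+\frac{b^2}{2k_BT_L}\right].
\end{equation}
\emph{This is strictly below $W_*$ when $0<b<\min(2k_BT_L,b_*)$.}

\medskip
Let $I_i\ge0$ be the relative entropy of the equilibrium positions in $V_i$ with respect to independent uniform positions. The entropy of isothermal expansion is $dw/dT=k_B(N\ln r+I_1-I_2)$.

The entropy form of the bounded-differences inequality \cite[Section 6.1]{BLM} states the following. If changing any one of $N$ independent variables changes $\Phi$ by at most $d$, then reweighting their distribution by $e^{-\beta\Phi}$ gives a relative entropy of at most $N\beta^2d^2/8$. Here $d=2b$, so $dw/dT\le Nk_B(\ln r+\beta^2b^2/2)$. Integration from $T_L$ to $T_H$ proves the result.

\section{Analysis of the Argon Engine}
\label{sec:analysis}

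\subsection{The reported efficiency}

The cycle of \cite{Marko} has $T_L=1.2\,T_C$, $T_H=2\,T_C$ and $r=20$, where $T_C=150.687$ K. Its tables give $W_H=7447$ and $W=3572$ J/mole. Equation \ref{eq:W} then requires
\begin{equation}
\bar D=\frac{3572}{0.4}-7447=1483\ \text{J/mole}.
\end{equation}
The empirical internal energy used there instead makes $D$ fall monotonically from 856 J/mole at $T_L$ to 754 J/mole at $T_H$. No average of these values is 1483, so the pressure and the energy cannot belong to the same equilibrium fluid. The reported heat input is $W_H+D_{\max}$ up to rounding, as in equation \ref{eq:QH2}. This mismatch is therefore the whole source of the excess over $\eta_C$.

Two other arguments in \cite{Marko} do not repair it. The efficiencies of the carbon dioxide engine are calculated with the same energy formula, rather than measured. Also, the canonical distribution factors into position and velocity parts. Each velocity component therefore has standard deviation $\sqrt{k_BT/m}$, with $m$ the molecular mass, whatever the forces or the volume. This quantity cannot measure entropy, which changes on isothermal expansion.

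\subsection{Engine efficiency}

The Peng--Robinson equation \cite{PR} for one mole, with gas constant $R_U$, is
\begin{equation}
P=\frac{R_UT}{v-B}-\frac{A\alpha}{v^2+2Bv-B^2},\qquad \alpha=\left[1+\kappa\left(1-\sqrt{T/T_C}\right)\right]^2 .
\end{equation}
The constants of \cite{Marko} give $\kappa=0.37464$, $A=0.14759$ Pa$\cdot$m$^6$, $B=2.0044\cdot10^{-5}$ m$^3$ and $v_1=1.1187\cdot10^{-4}$ m$^3$. Integration gives
\begin{align}
w&=R_UT\ln\frac{v_2-B}{v_1-B}-E\alpha,\qquad D=E(1+\kappa)\left(1+\kappa-\kappa\sqrt{T/T_C}\right),\\
E&=\frac{A}{2\sqrt2B}\left[\ln\frac{v+(1+\sqrt2)B}{v+(1-\sqrt2)B}\right]_{v_2}^{v_1}=1071\ \text{J}.
\end{align}
In J/mole, $W_H=7214$ and $W_L=3791$, which are 2--3\% below the values tabulated in \cite{Marko}. Further, $\bar D=1343$, $D_{\max}=1420$ and $Q_R=1514$. The resulting efficiencies are in Table \ref{tb:argon}. Since $W_H<R_UT_H\ln r=7507$ J/mole, the limits for $b\ge b_*$ apply to this fluid despite its repulsive core.

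\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
Fluid & $W$ (J/mole) & $\eta$ ($\epsilon=0$) & $\eta$ ($\epsilon=1$)\\
\hline
Ideal gas & 3003 & 0.333 & 0.400\\
Peng--Robinson argon & 3423 & 0.337 & 0.396\\
Best attractive fluid ($N\to\infty$) & 7507 & 0.370 & 0.400\\
\hline
\end{tabular}
\caption{Closed-form performance for $r=20$, $\eta_C=0.4$ and $C_V=1.5$.}
\label{tb:argon}
\end{center}
\end{table}

\section{Conclusion}

Attractive forces cannot take a Stirling engine past the Carnot efficiency, but they can take it well past the ideal gas. Equations \ref{eq:Wstar} and \ref{eq:etastar} give the exact extent of the gain. It grows with the binding energy up to $b_*$, and then stops at a factor $1/\eta_C$ in both the work and the regeneration loss. Argon, in the cycle studied, obtains about 9\% of the available extra work.

The optimal fluids are mathematical models whose range of interaction scales with the vessel, and no claim is made that a real substance matches them. The exact optimum for pair forces of intermediate strength, and for short-range molecular forces, is not determined here.

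\appendix
\section{Appendix}

\subsection{Derivation of the Pair-Force Optimum}

This appendix proves Result 4. The fluid undergoes a mean-field collapse of the kind studied by Thirring \cite{Thirring}. The proof shows that its potential energy is almost constant along each constant-volume stage.

Put $\tau=\Delta T/T_L$, and fix $0<\theta<1$ and $p\ge1$. Define
\begin{equation}
b'=\frac{\tau b}{\tau+3\theta},\qquad \lambda=\beta_Hb',\qquad \delta^3=V_1e^{-(1-\theta)\lambda},
\end{equation}
where $\delta$ is now the range of the pair potential
\begin{equation}
\varphi(s)=-\frac{2b'}{N-1}\left[1-\psi(s)\right],\qquad \psi(s)=\min\{1,(s/\delta)^p\}.
\end{equation}
Then $\Phi=-Nb'(1-\Psi)$, where $\Psi$ is the average of $\psi$ over all pairs. Below, $\lambda$ is large, and $N$ is taken large after $\lambda$ and $r$ are fixed. Constants in $O(\cdot)$ depend only on $\tau$, $\theta$ and $p$.

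Let $\ell_i=\ln(V_i/\delta^3)$. The condition $b\le b_*$ reads $\ln r\ge(\tau+3\theta)\lambda$, so
\begin{equation}
\ell_1=(1-\theta)\lambda,\qquad \ell_2\ge(1+\tau+2\theta)\lambda .
\end{equation}
With $K=\beta b'$, define $G_i(K)=N^{-1}\ln[z(\beta,V_i)/V_i^N]$. This function is nonnegative and convex, and $-\langle\Phi\rangle=Nb'G_i'(K)$. The cycle covers $\lambda\le K\le(1+\tau)\lambda$.

\subsubsection{A bound on the configuration integral}

Tile space with cubes of side $\delta$, and call a cube heavy if it holds at least $N/\lambda^2$ molecules. Let $S$ be the union of the heavy cubes and their neighbors, so that $S$ has volume at most $27\lambda^2\delta^3$. Let $h$ be the number of molecules in $S$. A molecule outside $S$ has at most $27N/\lambda^2$ others within distance $\delta$. Hence
\begin{equation}
N(1-\Psi)\le\frac{2}{N-1}\left[\frac{h(h-1)}2+\frac{27N^2}{\lambda^2}\right]\le h+\frac{108N}{\lambda^2}.
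\end{equation}
For a fixed $S$ and uniform positions, the mean of $e^{Kh}$ is at most $(1+27\lambda^2e^{K-\ell_i})^N$. The number of possible sets $S$ is bounded independently of $N$. Summing over them gives, for large $N$,
\begin{equation}
G_i(K)\le\ln\left(1+27\lambda^2e^{K-\ell_i}\right)+\frac{108K}{\lambda^2}+\frac1\lambda .
\label{eq:G}
\end{equation}

\subsubsection{The fluid at $V_2$ is free}

Equation \ref{eq:G} gives $G_2((1+\tau+\theta)\lambda)=O(1/\lambda)$. By convexity and $G_2\ge0$, it follows that $G_2'(K)=O(\lambda^{-2})$ for $0\le K\le(1+\tau)\lambda$. Throughout the temperature range, therefore,
\begin{equation}
0\le-\langle\Phi\rangle_{V_2}\le Nk_BT_H\,O(1/\lambda).
\label{eq:free}
\end{equation}

\subsubsection{The fluid at $V_1$ is bound}

Equation \ref{eq:G} gives $G_1(\ell_1)=O(\ln\lambda)$ and $G_1(\lambda)\le\theta\lambda+O(\ln\lambda)$. Placing all the molecules in a central ball of diameter $\delta/\lambda$ makes $\Psi\le1/\lambda$, and so gives the matching lower bound. Thus
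\begin{equation}
G_1(\lambda)=\theta\lambda+O(\ln\lambda).
\label{eq:G1}
\end{equation}
In the state $(T_H,V_1)$, it follows that
\begin{equation}
\left\langle e^{\theta\lambda N\Psi}\right\rangle=e^{N[\theta\lambda+G_1(\ell_1)-G_1(\lambda)]}\le e^{N\,O(\ln\lambda)} .
\end{equation}
By Markov's inequality, $\Psi\le\lambda^{-1/2}$ with probability tending to one as $N\to\infty$.

\emph{Distant pairs.} With probability tending to one, the average of $\psi$ over the pairs among molecules $3,\dots,N$ is therefore at most $2\lambda^{-1/2}$. Fix any positions of these molecules with this property. One of them, at a point $y$, has average $\psi$ to the others at most $2\lambda^{-1/2}$. All but a fraction $f=2\cdot10^p\lambda^{-1/2}$ of them then lie within $\delta/10$ of $y$.

Let $u(x)$ be the average of $\psi(|x-x_k|)$ over $k\ge3$. The triangle inequality gives
\begin{equation}
\begin{array}{ll}
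u(x)\le(1/5)^p+f, & |x-y|\le\delta/10,\\
u(x)\ge(2/5)^p-f, & |x-y|>\delta/2,\\
u(x)\ge1-f, & |x-y|>2\delta .
\end{array}
\end{equation}
For large $N$, the conditional density of $x_1$, given all other positions, is within a factor of two of the normalized density proportional to $e^{-2\lambda u(x_1)}$.

The part of the vessel within $\delta/10$ of $y$ contains a ball of radius $\delta/20$. The shell $\delta/2<|x-y|\le2\delta$ has volume $O(\delta^3)$, and the whole vessel has volume at most $e^\lambda\delta^3$. The conditional probability that $|x_1-y|>\delta/2$ is consequently at most
\begin{equation}
O\!\left(e^{-2\lambda[(2/5)^p-(1/5)^p-2f]}\right)+O\!\left(e^{\lambda-2\lambda[1-(1/5)^p-2f]}\right),
\end{equation}
which is exponentially small in $\lambda$. The same holds for $x_2$. For large $N$, a given pair is thus farther apart than $\delta$ with probability $O(\lambda^{-2})$. Such pairs contribute at most $Nb'\,O(\lambda^{-2})$ to $\langle\Phi\rangle+Nb'=Nb'\langle\Psi\rangle$.

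\emph{Close pairs.} Apply the divergence theorem to the field $xe^{-\beta\Phi}$ on $V_1^N$. Its outward flux is nonnegative, which gives the virial inequality
\begin{equation}
\Big\langle\sum_{i<j}s_{ij}\,\varphi'(s_{ij})\Big\rangle\le3Nk_BT_H,\qquad s_{ij}=|x_i-x_j| .
\end{equation}
Here $s\varphi'(s)=p[\varphi(s)-\varphi(0)]$ for $s<\delta$, and $\varphi'(s)=0$ for $s>\delta$. The close pairs therefore contribute at most $3Nk_BT_H/p$.

Adding the two contributions, and recalling that $\langle\Phi\rangle$ increases with temperature, gives for all $T\le T_H$
\begin{equation}
0\le\langle\Phi\rangle_{V_1}+Nb'\le Nk_BT_H\left[3/p+O(1/\lambda)\right].
\label{eq:bound}
\end{equation}

\subsubsection{Work and heat}

Equations \ref{eq:free} and \ref{eq:bound} give $\bar D\ge N(b'-\mu)$, where $\mu=k_BT_H[3/p+O(1/\lambda)]$. Equation \ref{eq:G1} and $G_2\ge0$ give $W_H\ge Nk_BT_H[\ln r-\theta\lambda-O(\ln\lambda)]$. Equation \ref{eq:W}, and equation \ref{eq:QHup} with strength $b'$, then yield
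\begin{align}
W&\ge\eta_CN\left[k_BT_H\ln r+(1-\theta)b'-k_BT_H\,O(\ln\lambda)\right],\\
Q_H&\le W/\eta_C+Q_K+N\mu .
\end{align}
Choose $\theta$ so small that $(1-\theta)b'\ge(1-\zeta/2)b$, and $p$ so large that $3T_H/p\le\zeta\Delta T/2$. Finally, choose $b_0$ so large that, for $b\ge b_0$, the logarithmic term is at most $\zeta b/2$ and $\mu\le\zeta k_B\Delta T$. Both inequalities of Result 4 follow.

\end{document}
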